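\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\oK}{\overline{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\tr}{\mathrm{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title{The Mordell--Weil theorem for Anderson modules}
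\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G09, 11R58, 12H10}
\keywords{Anderson modules, Mordell--Weil theorem, local torsion, Frobenius difference equations}

\begin{document}

\begin{abstract}
We extend Poonen's Mordell--Weil theorem for Drinfeld modules to all abelian Anderson modules over infinite finitely generated fields. For an arbitrary Anderson module of generic characteristic, we prove a structure theorem for the rational points and give a necessary and sufficient condition for Poonen's theorem to hold over every finite extension. As an application of the method, we show that the torsion over a local field is finite away from finitely many irregular primes. It can be infinite at an irregular prime, which answers a question of Dimitrov in the negative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and the main results}
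The rational points of an abelian variety over a number field form a finitely generated group. The multiplicative group of a number field is not finitely generated, but it is still the direct sum of a finite group and a free abelian group. In both cases the essential point is that a finitely generated subgroup has finite index in its group of rational division points. This paper concerns the corresponding problem for Anderson modules.

Let $\Fq$ be the field with $q$ elements. Fix a smooth, projective, geometrically connected curve over $\Fq$ and a closed point $\infty$ on it. We write $A$ for the ring of functions regular away from $\infty$, and $k$ for its fraction field. An \emph{$A$-field} is a field $K$ with a homomorphism $\iota:A\to K$. It has \emph{generic characteristic} if $\iota$ is injective. Let $K[\tau]$ be the twisted polynomial ring with $\tau\alpha=\alpha^q\tau$. An \emph{Anderson $A$-module} of dimension $d\geq1$ over $K$ \cite{And86} is a pair $E=(\mathbb{G}_a^d,\phi)$, where
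\[
 \phi:A\to\Mat_d(K[\tau]),\qquad a\mapsto\phi_a,
\]
is an $\Fq$-algebra homomorphism such that $\partial\phi_a-\iota(a)$ is nilpotent for all $a$. Here $\partial\phi_a$ is the constant term of $\phi_a$. Thus $E(K)=K^d$ is an $A$-module. The \emph{motive} of $E$ is the left $K[\tau]$-module $M_E:=\Mat_{1\times d}(K[\tau])$, on which $A$ acts by $a\cdot m:=m\phi_a$. One calls $E$ \emph{abelian} if $M_E$ is finitely generated over $A\otimes_{\Fq}K$. Drinfeld modules are the abelian modules of dimension one.

We say that \emph{Poonen's theorem holds for $E$ over $K$} if $E(K)$ is the direct sum of a finite module and a free $A$-module of rank $\aleph_0$. Poonen \cite{Poo95} proved this for Drinfeld modules over global function fields, and Wang \cite{Wan01} and Ghioca \cite{Ghi07} treated Drinfeld modules over finitely generated fields. In higher dimension, for $A=\Fq[t]$ and a global field $K$, Kuan \cite{Kua22} proved it when some power of $\phi_t$ has an invertible leading coefficient. Recently, Chen and Maurischat \cite[Thm.~6.6]{CM26} deduced that it holds for every pure $t$-module over a suitable finite extension of $K$. Our first result requires neither purity nor an extension of the field, and it is valid in every characteristic.

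\begin{thm}\label{Thm:Abelian}
Let $K$ be an infinite, finitely generated $A$-field. Then Poonen's theorem holds over $K$ for every abelian Anderson $A$-module defined over $K$.
\end{thm}

The non-abelian case is more delicate. Assume that $K$ has generic characteristic. For a maximal ideal $\fp\subset A$, let $r_\fp$ be the dimension over $A/\fp$ of the $\fp$-torsion of $E(\oK)$. There is an integer $r\geq0$, the \emph{virtual rank} of $E$, such that $r_\fp\leq r$ for all $\fp$ and the set
\[
 S:=\{\fp\mid r_\fp<r\}
\]
is finite (see Corollary~\ref{Cor:Rank}, and cf.\ \cite{Mau24}). We call the elements of $S$ the \emph{irregular primes} of $E$. The set $S$ is empty for the regular $t$-modules of Yu \cite{Yu97}, for abelian modules, and for uniformizable modules \cite[Cor.~5.6]{Mau24}. Let $A_S\subset k$ be the ring of elements which are integral at all $\fp\notin S$.

\begin{thm}\label{Thm:Structure}
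Let $E$ be any Anderson $A$-module over a finitely generated $A$-field $K$ of generic characteristic. Then
\[
 E(K)=T\oplus V\oplus F,
\]
where
\begin{enumerate}
 \item $T$ is the torsion submodule, and it is finite,
 \item $V=\bigcap_{a\neq0}\phi_a(E(K))$ is a $k$-vector space,
 \item $F$ is torsion-free and $A_S\otimes_AF$ is a free $A_S$-module, of rank $\aleph_0$ if $r>0$ and of rank $0$ if $r=0$.
\end{enumerate}
\end{thm}

Example~\ref{Ex:Family} shows that neither the summand $V$ nor the localization can be omitted. It also shows that Poonen's theorem holds for some non-abelian modules. The next result identifies the exact obstruction, which turns out to be geometric.

\begin{thm}\label{Thm:Criterion}
Let $E$ and $K$ be as in Theorem~\ref{Thm:Structure}. The following conditions are equivalent.
\begin{enumerate}
 \item Poonen's theorem holds for $E$ over every finite extension of $K$.
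 \item For every Anderson $A$-module $E'$ over $\oK$, the $A$-module $\Hom_{\oK}(E',E)$ is finitely generated.
\end{enumerate}
\end{thm}

The earlier results quoted above rest on local height functions. We use Frobenius difference equations instead. It is known that an exact linear relation among points corresponds to a polynomial solution of such an equation, and that valuation estimates confine the coefficients of the solution to a Riemann--Roch space. This reduces the equation to a finite linear system over $\Fq[t]$; see Chen \cite{Che23} for Drinfeld modules, Chen and Harada \cite[Thm.~3.2]{CH23} for tensor powers of the Carlitz module, and Chen, Huang and Namoijam \cite{CHN26} for all $t$-modules. Division by $a$ leads to the same equation modulo $a$, and we need an estimate which is uniform in $a$. For abelian modules this is short, and it is close to Ingram's bound for the filled Julia module \cite[Lem.~2.1]{Dim16}. In general the equation has a denominator, and the poles of its solutions need not be bounded. Our main tool, Proposition~\ref{Prop:Local}, shows that they become bounded after multiplication by one fixed polynomial. For the powers of a single prime, this is closely related to the Tate conjecture for $t$-motives, proved by Taguchi \cite{Tag95} and Tamagawa \cite{Tam95}.

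\subsection{Torsion points over local fields}
By a \emph{local $A$-field} we mean a non-archimedean local field $K$ which is an $A$-field of generic characteristic, and whose valuation ring contains $\iota(A)$. The completions of the finite extensions of $k$ at their finite places are examples. The places above $\infty$ must be excluded, since all torsion points of the Carlitz module lie in a single finite extension of $k_\infty$.

Dimitrov \cite[Thm.~2]{Dim16} proved that an abelian Anderson module over such a completion has only finitely many rational torsion points. He asked whether this remains true for arbitrary Anderson modules \cite[\S1]{Dim16}. We show that only the irregular primes can interfere.

\begin{thm}\label{Thm:LocalTorsion}
Let $E$ be any Anderson $A$-module over a local $A$-field $K$. Then the sum over all $\fp\notin S$ of the $\fp$-primary torsion submodules of $E(K)$ is finite. In particular, the torsion of $E(K)$ is finite if $S=\emptyset$.
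\end{thm}

At an irregular prime, the answer to Dimitrov's question is negative.

\begin{thm}\label{Thm:Counterexample}
Let $A=\Fq[t]$ and let $K$ be a local $A$-field. There is a two-dimensional $t$-module over $K$ whose $t$-power torsion is infinite and entirely $K$-rational.
\end{thm}

\subsection{Organization}
Section~2 collects the facts on motives that we need, and translates division on $E$ into a difference equation. In Section~3 we establish the uniform estimate and deduce Theorems~\ref{Thm:Abelian} and~\ref{Thm:Structure}. In Section~4 we use Cartier operators to study division at an arbitrary prime, and we prove Theorem~\ref{Thm:Criterion}. Section~5 contains the proofs of Theorems~\ref{Thm:LocalTorsion} and~\ref{Thm:Counterexample}.

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
 \setlength{\leftskip}{0.8cm}
 \item[$t$] := a non-constant element of $A$, chosen as needed.
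 \item[$\theta$] := $\iota(t)\in K$.
 \item[{$K[t]$}] := the polynomial ring $K\otimes_{\Fq}\Fq[t]$.
 \item[$f^{(j)}$] := $\sum_i f_i^{q^j}t^i$, for $f=\sum_if_it^i$ and $j\in\mathbb{Z}$.
 \item[$\Phi$] := $\phi_t$, a matrix of degree $e$ in $\tau$.
 \item[$M$] := $M_E$, with its standard $K[\tau]$-basis $e_1,\dots,e_d$.
 \item[$X$] := a normal projective model of $K$ over $\Fq$, if $K$ is infinite and finitely generated.
 \item[$\mathcal{L}(D)$] := $\{f\in K^\times\mid\mathrm{div}(f)\geq-D\}\cup\{0\}$, a finite set, for a Weil divisor $D$ on $X$.
\end{itemize}

The ring $A$ is free of finite rank over $\Fq[t]$. Hence torsion, divisibility, finite rank and finite generation have the same meaning over both rings. We let $\tau$ act on $K(t)$ and on $K\llbracket t\rrbracket$ by $f\mapsto f^{(1)}$. In this way $\Phi$ and the elements of $M$ become $\Fq[t]$-linear maps on vectors with entries in these rings.

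A module is \emph{tame} if its submodules of finite rank are finitely generated. We use two standard facts.
\begin{enumerate}
 \item[(F1)] Over a Dedekind domain, a torsion-free tame module of rank $\aleph_0$ is free \cite[Appendix]{Poo95}. The torsion submodule of a module is a direct summand if it has a non-zero annihilator, and every divisible submodule is a direct summand \cite{Kap52}.
 \item[(F2)] If $K$ is infinite and finitely generated, then a finite \'etale endomorphism $\psi$ of $\mathbb{G}_a^d$ of degree greater than one has infinite cokernel on $K^d$. Indeed, $K$ is Hilbertian \cite[Thm.~13.4.2]{FJ08}, so $K^d$ is not covered by finitely many translates of $\psi(K^d)$.
\end{enumerate}

\subsection{Anderson modules and their motives}
Let $a\in A$ with $\iota(a)\neq0$. Then $\partial\phi_a$ is invertible. By diagonalizing $\phi_a$ over $\oK[\tau]$ with row and column operations, one sees that $\phi_a$ is finite, \'etale and surjective, that $a$ acts injectively on $M$, and that
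\begin{equation}\label{Eq:Degree}
 \#\Ker\big(\phi_a:E(\oK)\to E(\oK)\big)=q^{\dim_KM/aM}.
\end{equation}

\begin{defn}\label{Def:Denominator}
A non-zero polynomial $\delta\in K[t]$ is a \emph{denominator} for $(E,t)$ if there are $m_1,\dots,m_n\in M$, with $m_i=e_i$ for $i\leq d$, such that $M_0:=\sum_iK[t]m_i$ satisfies $\delta\cdot\tau M_0\subset M_0$.
\end{defn}

\begin{lem}\label{Lem:Denominator}
The $K[t]$-module $M$ has finite rank $\rho$, and the following hold.
\begin{enumerate}
 \item Denominators exist. If $E$ is abelian, then $1$ is a denominator.
 \item If $a\in\Fq[t]$ is coprime to a denominator and $\iota(a)\neq0$, then $\dim_KM/aM=\rho\deg_ta$.
 \item If $\theta\neq0$, then $\dim_KM/tM\leq\rho$. In case of equality, there is a denominator with $\delta(0)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m_1,\dots,m_n$ be independent over $K[t]$. The $n\nu$ elements $t^im_j$ with $0\leq i<\nu$ are independent over $K$, and have degree at most $e\nu+O(1)$ in $\tau$. Hence $n\leq de$.

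For (1), let $M_0$ be any finitely generated submodule of rank $\rho$ containing $e_1,\dots,e_d$. In the abelian case take $M_0=M$.

For (2), induction gives $\delta\delta^{(1)}\cdots\delta^{(j-1)}\tau^jM_0\subset M_0$. The twists of $\delta$ are coprime to $a$, so $a$ acts bijectively on $M/M_0$. Thus $M/aM\cong M_0/aM_0$. This has the stated dimension because $M_0$ is finitely generated of rank $\rho$ and has no $a$-torsion.

For (3), recall that $M$ has no $t$-torsion. Hence elements which are $K$-independent modulo $tM$ are independent over $K[t]$. Suppose that $m_1',\dots,m_\rho'$ are such elements. Every $m\in M$ satisfies a relation $fm=\sum_jf_jm_j'$ with $f\neq0$. If $t$ divides $f$, then it divides all $f_j$ and can be cancelled. So we may take $f(0)\neq0$. Now let $M_0$ be generated by the $e_i$ and the $m_j'$.
\end{proof}

The ring $k\otimes_{\Fq(t)}K(t)$ is the fraction field of $A\otimes_{\Fq}K$. We define $r$ to be the dimension of $K(t)\otimes_{K[t]}M$ over this field. It does not depend on $t$, and $\rho=r\,[k:\Fq(t)]$.

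\begin{cor}\label{Cor:Rank}
Let $K$ have generic characteristic. Then $r_\fp\leq r$ for all $\fp$, with equality for almost all $\fp$. If $r_\fp=r$, then there are a non-zero $t\in\fp$ and a denominator $\delta$ for $(E,t)$ with $\delta(0)\neq0$.
\end{cor}

\begin{proof}
The module $E(\oK)$ is divisible. So for non-zero $a\in\Fq[t]$ we have, by \eqref{Eq:Degree},
\[
 \dim_KM/aM=\sum_\fp r_\fp\ord_\fp(a)\deg\fp,\qquad
 \rho\deg_ta=\sum_\fp r\ord_\fp(a)\deg\fp.
\]
Lemma~\ref{Lem:Denominator}(3), applied to a generator $t$ of a power of $\fp$, gives the inequality and the last assertion. Lemma~\ref{Lem:Denominator}(2), for one fixed $t$, then gives equality for almost all $\fp$.
\end{proof}

\subsection{Frobenius difference equations}
The operator $t-\Phi$ raises the degree in $t$ of a non-zero vector in $K(t)^d$ by one, and preserves its leading coefficient. Hence it is injective, and $(t-\Phi)K[t]^d$ contains no non-zero constant vector. Moreover, $a(t)x-\phi_a(x)\in(t-\Phi)K[t]^d$ for $a\in\Fq[t]$ and $x\in K^d$, since $t$ and $\Phi$ commute. The inclusion of the constant vectors therefore induces an isomorphism of $\Fq[t]$-modules
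\begin{equation}\label{Eq:Cokernel}
 E(K)\cong K[t]^d/(t-\Phi)K[t]^d
\end{equation}
(cf.\ \cite[\S3.1]{CHN26}). We set $E^\flat:=K^d\cap(t-\Phi)K(t)^d$.

By partial fractions, $K(t)/K[t]=P_0\oplus P_1$, where the poles of the elements of $P_0$ are algebraic over $\Fq$ and those of the elements of $P_1$ are transcendental over $\Fq$. Both summands are stable under $K[t]$ and $\tau$. The first is a torsion $\Fq[t]$-module, and the second is an $\Fq(t)$-vector space.

\begin{lem}\label{Lem:Flat}
The $\Fq[t]$-module $E(K)/E^\flat$ is torsion-free. We have $E^\flat=T\oplus V_t$, where $T$ is the torsion submodule of $E(K)$ and $V_t$ is isomorphic to the $\Fq(t)$-vector space $\{f\in P_1^d\mid\Phi f=tf\}$.
\end{lem}

\begin{proof}
By \eqref{Eq:Cokernel}, $E^\flat$ is the kernel of the map from $E(K)$ to the $\Fq(t)$-vector space $K(t)^d/(t-\Phi)K(t)^d$. The snake lemma identifies it with the kernel of $t-\Phi$ on $P_0^d\oplus P_1^d$.
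\end{proof}

Fix $x_1,\dots,x_s\in E(K)$, where $s\geq0$. Let $y\in E(K)$ and $a,b_1,\dots,b_s\in\Fq[t]$, with $a\neq0$. By \eqref{Eq:Cokernel}, the relation $\phi_a(y)=\sum_i\phi_{b_i}(x_i)$ holds if and only if
\begin{equation}\label{Eq:Division}
 ay-\sum_ib_ix_i=(t-\Phi)G
\end{equation}
for some $G\in K[t]^d$. In that case
\begin{equation}\label{Eq:Congruence}
 (\Phi-t)G\equiv\sum_ib_ix_i\pmod a.
\end{equation}

\begin{lem}\label{Lem:System}
Let $\delta$ and $m_1,\dots,m_n$ be as in Definition~\ref{Def:Denominator}. There is a matrix $\Theta\in\Mat_{n+s}(K[t])$, independent of $a$, such that for every solution of \eqref{Eq:Congruence} the vector $g=(m_1(G),\dots,m_n(G),b_1,\dots,b_s)^\tr$ satisfies
\begin{equation}\label{Eq:System}
 \delta g^{(1)}\equiv\Theta g\pmod a.
\end{equation}
The first $d$ entries of $g$ are those of $G$.
\end{lem}

\begin{proof}
For $m\in M$ we have $(t\cdot m)(G)=m(\Phi G)\equiv t\,m(G)+\sum_ib_im(x_i)$. By induction, for $f\in K[t]$ we get $(f\cdot m)(G)\equiv f\,m(G)+\sum_ip_ib_i$, with polynomials $p_i\in K[t]$ that do not depend on $a$, $G$ or the $b_i$. Now evaluate at $G$ the relations which express $\delta\cdot\tau m_j$ in terms of $m_1,\dots,m_n$. Since $(\tau m_j)(G)=m_j(G)^{(1)}$, this gives the first $n$ rows of \eqref{Eq:System}. The remaining rows are $\delta b_i^{(1)}=\delta b_i$.
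\end{proof}

\section{Division points on Anderson modules}

\subsection{A uniform estimate}
Let $v$ be a normalized discrete valuation on $K$ whose valuation ring $O$ is a finite module over its subring $O^q$ of $q$-th powers. This holds for local fields, and for the prime divisors of $X$. Extend $v$ to $\oK$. For a polynomial $f$ over $\oK$, or a matrix of polynomials, let $v(f)$ be the least valuation of a coefficient. For non-zero $a\in\Fq[t]$, let $v_a(f)$ be the valuation of the remainder of $f$ modulo $a$. Then
\[
 v_a(f)\geq v(f),\qquad v_a(fg)\geq v(f)+v_a(g),\qquad v_a(f^{(j)})=q^jv_a(f).
\]

\begin{prop}\label{Prop:Local}
Let $0\neq\delta\in K[t]$ and $\Theta\in\Mat_n(K[t])$. Let $\mu$, $\gamma$ and $J$ be non-negative integers such that
\begin{enumerate}
 \item $v(\delta)\geq-\mu$ and $v(\Theta)\geq-\mu$,
 \item $v(\delta(\zeta))\leq\gamma$ for all $\zeta\in\overline{\mathbb{F}}_q$ with $\delta(\zeta)\neq0$,
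 \item $\mu\leq\gamma$ and $2\gamma<q^J$.
\end{enumerate}
Set $\Delta:=\prod_{i=1}^J\delta(t^{q^i})$. If $0\neq a\in\Fq[t]$ is coprime to $\delta$ and $g\in K[t]^n$ satisfies \eqref{Eq:System}, then
\[
 v_a(\Delta g)\geq-(J+1)\mu.
\]
\end{prop}

\begin{proof}
We may assume that $g\not\equiv0\pmod a$. Let $j>J$, and work over $K^{1/q^j}$. Put $\delta_j:=\delta^{(-1)}\cdots\delta^{(-j)}$. Twisting and iterating \eqref{Eq:System}, we obtain
\[
 \delta_jg\equiv\Theta^{(-1)}\cdots\Theta^{(-j)}g^{(-j)}\pmod a.
\]
Thus $v_a(\delta_jg)\geq-\mu+q^{-j}v_a(g)$. Since $\delta(t^{q^i})=(\delta^{(-i)})^{q^i}$, the quotient $\Delta/\delta_J$ is a polynomial, and $v(\Delta/\delta_J)\geq-J\mu$.

Let $a_0$ be the product of the monic irreducible factors of $a$, and let $u\in K[t]$ be the inverse of $\delta$ modulo $a_0$ of least degree. By Lagrange interpolation at the roots of $a_0$, condition (2) gives $v(u)\geq-\gamma$. We set
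\[
 U:=\prod_{i=J+1}^ju^{(-i)},\qquad H:=U\,\delta_j/\delta_J.
\]
Then $H\equiv1\pmod{a_0}$, and (3) gives $v(U)>-1/2$ and $v(H)>-1$. Since $H\Delta g=U\cdot(\Delta/\delta_J)\cdot\delta_jg$, for large $j$ we have
\begin{equation}\label{Eq:Almost}
 v_a(H\Delta g)>-(J+1)\mu-1.
\end{equation}

It remains to remove the factor $H$. The set $\{x\in K^{1/q^j}\mid v(x)>-1\}$ is a free $O$-module of finite rank. The element $1$ is not divisible in it by a uniformizer, so $1$ belongs to a basis. The corresponding coordinate is a $K$-linear map $\lambda:K^{1/q^j}\to K$ with $\lambda(1)=1$. Scaling by powers of a uniformizer shows that $v(\lambda(x))\geq v(x)$ for all $x$.

Apply $\lambda$ to polynomials coefficientwise. The polynomial $\lambda(H)\in K[t]$ has valuation greater than $-1$, so it lies in $O[t]$. It is congruent to $1$ modulo $a_0$, and is therefore a unit of $O[t]/(a)$. Consequently,
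\[
 v_a(\Delta g)=v_a\big(\lambda(H)\Delta g\big)=v_a\big(\lambda(H\Delta g)\big)\geq v_a(H\Delta g).
\]
As $v_a(\Delta g)\in\mathbb{Z}\cup\{\infty\}$, the result follows from \eqref{Eq:Almost}.
\end{proof}

The roots of $a$ are permuted by the $q$-th power map. Hence $\Delta$ and its twists are coprime to $a$ whenever $\delta$ is.

\begin{cor}\label{Cor:Global}
Let $K$ be infinite and finitely generated, let $0\neq\delta\in K[t]$, and let $\Theta\in\Mat_n(K[t])$. There are a polynomial $\Delta=\prod_{i=1}^J\delta(t^{q^i})$ and a finite $\Fq$-subspace $W\subset K$ with the following property. If $a$ is coprime to $\delta$ and $g$ satisfies \eqref{Eq:System}, then the remainder of $\Delta g$ modulo $a$ lies in $W[t]^n$.
\end{cor}

\begin{proof}
Choose an effective divisor $D=\sum_w\mu_w\cdot w$ on $X$ such that $\mathcal{L}(D)$ contains the coefficients of $\delta$ and $\Theta$. Let $X'$ be a component of $X\otimes\overline{\mathbb{F}}_q$, and let $\gamma$ be the degree of the pull-back of $D$ to $X'$ in a fixed projective embedding. Then $\mu_w\leq\gamma$ for all $w$. Each $\ord_w$ extends to the order of vanishing along a prime divisor of $X'$. If $\delta(\zeta)\neq0$, then its divisor of poles on $X'$ has degree at most $\gamma$, and so has its divisor of zeros. Thus Proposition~\ref{Prop:Local} applies at every $w$, with $\mu=\mu_w$ and with the same $\gamma$ and $J$. We take $W=\mathcal{L}((J+1)D)$.
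\end{proof}

\subsection{The main results}
In this subsection $K$ is infinite and finitely generated.

\begin{proof}[Proof of Theorem~\ref{Thm:Abelian}]
Let $\Gamma$ be the $\Fq[t]$-span of $x_1,\dots,x_s$. We apply Lemma~\ref{Lem:System} and Corollary~\ref{Cor:Global} with $\delta=\Delta=1$. Suppose that $\phi_a(y)=\sum_i\phi_{b_i}(x_i)$, with $a$ monic. After translating $y$ by an element of $\Gamma$, we may assume that $\deg_tb_i<\deg_ta$ for all $i$. If $y\neq0$, then the vector $G$ in \eqref{Eq:Division} has degree $\deg_ta-1$ and leading coefficient $y$. Since $G$ is its own remainder modulo $a$, we get $y\in W^d$.

Hence $\Gamma$ has finite index in its module of division points in $E(K)$. It follows that the torsion submodule $T$ is finite, and that $E(K)$ and $E(K)/T$ are tame.

The module $M$ is finitely generated over $K[t]$ and has infinite dimension over $K$, so $\rho>0$. Choose a non-constant $a\in\Fq[t]$ with $\iota(a)\neq0$. By \eqref{Eq:Degree}, Lemma~\ref{Lem:Denominator}(2) and (F2), the cokernel of $\phi_a$ on $E(K)$ is infinite. So the countable tame module $E(K)$ is not finitely generated, and has rank $\aleph_0$. We conclude by (F1).
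\end{proof}

In general the factor $\Delta$ prevents us from bounding $y$ itself. We bound its order modulo $\Gamma$ instead.

\begin{prop}\label{Prop:Saturation}
Let $\delta$ be a denominator for $(E,t)$. Let $x_1,\dots,x_s\in E(K)$ be independent over $\Fq[t]$ modulo $E^\flat$, and let $\Gamma$ be their $\Fq[t]$-span. There is a non-zero $c\in\Fq[t]$ such that, for $y\in E(K)$ and non-zero $a\in\Fq[t]$ coprime to $\delta$,
\[
 \phi_a(y)\in\Gamma\quad\Longrightarrow\quad\phi_c(y)\in\Gamma.
\]
\end{prop}

\begin{proof}
Take $\Delta$ and $W$ from Lemma~\ref{Lem:System} and Corollary~\ref{Cor:Global}, and put $\Delta^*:=\Delta\Delta^{(1)}\cdots\Delta^{(e)}$. The formula
\begin{equation}\label{Eq:Psi}
 \Psi(Y,b):=\Delta^*\Big((\Phi-t)(Y/\Delta)-\sum_ib_ix_i\Big)
\end{equation}
defines an $\Fq[t]$-linear map $K[t]^d\oplus\Fq[t]^s\to K[t]^d$. It is injective. Indeed, $\Psi(Y,b)=0$ implies $\sum_i\phi_{b_i}(x_i)\in E^\flat$, so $b=0$, and then $Y=0$.

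Restrict $\Psi$ to $P:=W[t]^d\oplus\Fq[t]^s$, which is free of finite rank over $\Fq[t]$. The target $K[t]^d$ is also free, so the matrix of this restriction has a non-zero maximal minor $c$. By Cramer's rule, if $z\in P$ and $\Psi(z)\equiv0\pmod a$, then $cz\in aP$.

Now let $y$, $a$, $b$ and $G$ satisfy \eqref{Eq:Division}, and let $Y$ be the remainder of $\Delta G$ modulo $a$. Then $(Y,b)\in P$ and $\Psi(Y,b)\equiv0\pmod a$. Hence $a$ divides $cb$ and $cY$. As $\Delta$ is coprime to $a$, the polynomial $a$ also divides $cG$. Multiplying \eqref{Eq:Division} by $c/a$, we find that $\phi_c(y)=\sum_i\phi_{cb_i/a}(x_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Structure}]
Fix $t$ and a denominator $\delta$. By Proposition~\ref{Prop:Saturation} with $s=0$, only finitely many points of $E(K)$ are killed by polynomials coprime to $\delta$. Let $a$ be one of the finitely many monic irreducible elements of $\Fq[t]$ not coprime to $\delta$. Choose an affine open subset $\Spec B\subset X$ over which $\phi_a$ is defined, finite and \'etale. The group schemes $\Ker\phi_{a^n}$ are finite and \'etale over the normal ring $B$. So their $K$-points are $B$-points, and inject into the finite set $(B/\mathfrak{m})^d$ for any maximal ideal $\mathfrak{m}$. Therefore $T$ is finite. Let $0\neq c'\in\Fq[t]$ kill $T$.

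Put $F_t:=E(K)/E^\flat$. Let $\Gamma\subset F_t$ be a finitely generated submodule, and let $\Gamma'\subset F_t$ be its module of division points. We claim that
\begin{equation}\label{Eq:Finite}
 \{y\in\Gamma'/\Gamma\mid y\text{ is killed by a non-zero }a\in\Fq[t]\text{ coprime to }\delta\}\text{ is finite.}
\end{equation}
Lift an $\Fq[t]$-basis of $\Gamma$ to $E(K)$, and let $\widetilde{\Gamma}$ be the span of the lifts. Since $V_t$ is divisible, an element of the set in \eqref{Eq:Finite} has a representative $y\in E(K)$ with $\phi_a(y)\in\widetilde{\Gamma}+T$. Proposition~\ref{Prop:Saturation}, applied to $\phi_{c'}(y)$, gives $\phi_{cc'}(y)\in\widetilde{\Gamma}$. As $F_t$ is torsion-free, multiplication by $cc'$ embeds the set in $\Gamma/cc'\Gamma$. This proves the claim.

In particular, no non-zero element of $F_t$ is divisible by every non-zero $a$. By Lemma~\ref{Lem:Flat}, it follows that $V_t=\bigcap_{a\neq0}\phi_a(E(K))=V$. So $V_t$ is independent of $t$ and is a $k$-vector space. By (F1) we can write $E(K)=T\oplus V\oplus F$ as $A$-modules, and $F\cong F_t$ for every $t$.

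Let $\Gamma\subset F$ be a finitely generated $A$-submodule. By \eqref{Eq:Finite} for one choice of $t$, almost all primary components of $\Gamma'/\Gamma$ vanish. For $\fp\notin S$, choose $t$ and $\delta$ as in Corollary~\ref{Cor:Rank}. Then \eqref{Eq:Finite} shows that the $\fp$-primary component is finite. Hence $A_S\otimes_A\Gamma'$ is finitely generated, and $A_S\otimes_AF$ is tame.

If $r=0$, then $\phi_a$ is an isomorphism for every $a\neq0$, so $E(K)=V$. If $r>0$, then some $\phi_a$ has degree greater than one, and $F/aF$ is infinite by (F2). This is impossible for a torsion-free module of finite rank. So $F$ has rank $\aleph_0$, and (F1) completes the proof.
\end{proof}

\begin{eg}\label{Ex:Family}
Let $A=\Fq[t]$, $K=\Fq(\theta)$ and $\eta\in K\setminus\{1\}$. Consider the $t$-module given by
\[
 \Phi=\begin{pmatrix}0&1\\-\theta^2-\eta\tau&2\theta+\tau\end{pmatrix}.
\]
Its motive satisfies $e_2=te_1$ and $(t-\eta)\tau e_1=(t-\theta)^2e_1$. So $t-\eta$ is a denominator and $r\leq1$. The kernel of $\Phi-1$ has $q$ elements, so $r=1$.

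By Lemma~\ref{Lem:Flat}, $V$ is isomorphic to the space of $f\in P_1$ with $(t-\eta)f^{(1)}=(t-\theta)^2f$. If $f\neq0$, take a maximal chain $\xi,\xi^q,\dots,\xi^{q^j}$ of poles of $f$. The equation forces $\xi=\theta$ and $\eta=\theta^{q^{j+1}}$. Three different behaviors occur.
\begin{enumerate}
 \item If $\eta=\theta^q$, then $\Phi$ acts on the vectors $(z,\theta z)^\tr$ as the scalar $\theta$. Hence $V\neq0$.
 \item If $\eta=0$, then $V=0$ and $\Phi$ is an automorphism. Thus $F=tF$ is not free over $A$, although it is free over $\Fq[t,t^{-1}]$.
 \item If $\eta=\theta+1$, then $V=0$ and $S=\emptyset$, so Poonen's theorem holds. The module is not abelian, because the elements $\tau^je_1\in K(t)e_1$ have no common denominator.
\end{enumerate}
\end{eg}

\section{A criterion for Poonen's theorem}
In this section $K$ is finitely generated and has generic characteristic.

\subsection{Power series solutions}
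Put $\fo:=\Fq\llbracket t\rrbracket$ and $\ff:=\Fq(\!(t)\!)$. The ring $R:=K\otimes_{\Fq}\fo$ consists of the series in $K\llbracket t\rrbracket$ which have only finitely many distinct coefficients. We set
\[
 \widehat{M}:=M\otimes_{\Fq[t]}\fo,\qquad
 \mathcal{G}:=\{G\in K\llbracket t\rrbracket^d\mid(\Phi-t)G\in R^d\}.
\]
For $G\in\mathcal{G}$, the map $m\mapsto m(G)\bmod R$ is $K[t]$-linear and commutes with $\tau$. It extends to an $R$-linear map $\chi_G:\widehat{M}\to K\llbracket t\rrbracket/R$. Let
\[
 Z:=\bigcap_{G\in\mathcal{G}}\Ker\chi_G.
\]
This submodule is stable under $\tau$. It is also stable under $A$, since each $\phi_a$ preserves $\mathcal{G}$.

The next proposition plays the role of de Jong's slope argument for $F$-crystals \cite{dJ98}. Its proof uses the contraction property of Cartier operators, as in Christol's theorem \cite{Chr79}.

\begin{prop}\label{Prop:Cartier}
We have $\widehat{M}=Z+t\widehat{M}$.
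\end{prop}

\begin{proof}
Let $Z_0\subset M$ be the inverse image of $Z+t\widehat{M}$. It is a $K[\tau]$-submodule containing $tM$. Since $\widehat{M}/t\widehat{M}=M/tM$, we must show that $Z_0=M$. Suppose not.

Put $\varpi:=(t-\theta)^d$, and let $\bfm$ be the column formed by the elements $\tau^je_i$ with $0\leq j\leq de$. The constant term of $\varpi\cdot e_i$ is zero. Hence $\varpi\bfm=\Theta\cdot\tau\bfm$ for some square matrix $\Theta$ over $K[t]$.

Choose a basis $u_1,\dots,u_l$ of $K$ over $K^q$, and define the Cartier operators $\Lambda_i$ by $x=\sum_iu_i\Lambda_i(x)^q$. They act coefficientwise on power series, and $\Lambda_i(fh^{(1)})=\Lambda_i(f)h$. For a row $\bc$ over $K[t]$ we have
\[
 \varpi\,\bc\bfm=\sum_iu_i\,\tau\big(\Lambda_i(\bc\Theta)\bfm\big).
\]
As $\varpi(0)\neq0$, if $\bc\bfm\notin Z_0$ then $\Lambda_i(\bc\Theta)\bfm\notin Z_0$ for some $i$. Some entry of $\bfm$ is not in $Z_0$. So there is an infinite sequence of rows with
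\begin{equation}\label{Eq:Rows}
 \bc_{j+1}=\Lambda_{i_j}(\bc_j\Theta),\qquad\bc_j\bfm\notin Z_0\qquad(j\geq0).
\end{equation}
Let $G\in\mathcal{G}$ and $g:=\bfm(G)$. Then $\varpi g=\Theta g^{(1)}+p$ for a column $p$ over $R$. The series $h_j:=\bc_jg$ satisfy
\begin{equation}\label{Eq:Values}
 h_{j+1}=\Lambda_{i_j}(\bc_j\Theta g^{(1)})=\Lambda_{i_j}(\varpi h_j-\bc_jp).
\end{equation}

We now bound the poles of $\bc_j$ and $h_j$. Choose an affine open subset $\Spec B\subset X$ such that $B$ contains the coefficients of $\varpi$, $\Theta$, $\bc_0$, $p$ and $(\Phi-t)G$. After shrinking it, we may assume that $\Phi$ is defined and finite over $B$, and that the $u_i$ form a basis of $B$ over $B^q$. The coefficients $G_\nu$ of $G$ satisfy $\Phi(G_\nu)\in G_{\nu-1}+B^d$, with $G_{-1}=0$. Since $B$ is normal, they lie in $B^d$ by induction. Hence all $\bc_j$ and $h_j$ have coefficients in $B$.

Let $w$ be one of the finitely many prime divisors of $X$ outside $\Spec B$. Its local ring is finite over the subring of $q$-th powers, so $\ord_w\Lambda_i(x)\geq q^{-1}\ord_w(x)-O(1)$. By \eqref{Eq:Rows}, the numbers $\ord_w(\bc_j)$ are bounded below. Write $o_{j,\nu}$ for the order at $w$ of the remainder of $h_j$ modulo $t^\nu$. Then \eqref{Eq:Values} gives
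\[
 o_{j+1,\nu}\geq q^{-1}\min\{o_{j,\nu},0\}-C,
\]
with $C\geq0$ independent of $j$ and $\nu$. For fixed $\nu$ and large $j$, it follows that $o_{j,\nu}\geq-2C-1$.

The sequence $(\bc_j)$ does not depend on $G$, and we have shown that its coefficients lie in a finite set. So a subsequence converges $t$-adically to a row $\bc$ over $R$. For each $G$, the series $\bc g$ is the limit of the corresponding $h_j$. By the last estimate, all its coefficients lie in one space $\mathcal{L}(D)$. Thus $\bc g\in R$ for every $G$, which means that $\bc\bfm\in Z$. But $\bc\equiv\bc_j\pmod t$ for some $j$, and this contradicts \eqref{Eq:Rows}.
\end{proof}

\subsection{Proof of the criterion}
We need two remarks on motives over $\oK$. Write $M_{\oK}:=\oK\otimes_KM$.

First, let $M'\neq0$ be an $(A\otimes_{\Fq}\oK)[\tau]$-module which is a finite sum of homomorphic images of $M_{\oK}$. If $M'$ is torsion-free over $\oK[\tau]$, then it is free of finite rank. A choice of basis exhibits it as the motive of an Anderson $A$-module $E'$ over $\oK$, and
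\begin{equation}\label{Eq:Hom}
 \Hom(M_{\oK},M')=\Hom_{\oK}(E',E).
\end{equation}
This applies in particular if $M'$ is torsion-free over $\oK[t]$. Indeed, its $\oK[\tau]$-torsion is finite-dimensional over $\oK$ and stable under $t$, so it is zero.

Second, consider the $\Fq(t)$-algebra $\cA:=(k\otimes_{\Fq(t)}\oK(t))[\tau]$ and the $\cA$-module $\cM:=\oK(t)\otimes_{K[t]}M$. Since $(t-\theta)^dM$ lies in the $K$-span of $\tau M$, the linearization of $\tau$ is bijective on $\cM$. By counting dimensions, it is bijective on every subquotient $\cM_1$ of $\cM$. If $\cM_2$ is an $\cA$-module of finite dimension over $\oK(t)$, then
\begin{equation}\label{Eq:FiniteHom}
 \dim_{\Fq(t)}\Hom_{\cA}(\cM_1,\cM_2)<\infty.
\end{equation}
To see this, take a shortest $\oK(t)$-linear relation among some homomorphisms, with one coefficient equal to $1$. Twisting the coefficients gives another relation. So the coefficients are fixed by twisting, and lie in $\Fq(t)$.

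\begin{proof}[Proof of Theorem~\ref{Thm:Criterion}]
Assume (1). Let $E'$ be an Anderson $A$-module over $\oK$, and put $H:=\Hom_{\oK}(E',E)$. Suppose that a non-zero element of $H$ maps $M_{\oK}$ onto a $\oK[t]$-torsion submodule $M''\subset M_{E'}$. Every non-zero $a\in\Fq[t]$ acts injectively, hence bijectively, on $M''$. So $M''$ is the motive of a non-zero Anderson submodule $E''\subset E$ on which these $a$ act as automorphisms. If $L$ is a finite extension of $K$ over which $E''$ and its inclusion are defined, then $E''(L)$ is a non-zero divisible submodule of $E(L)$. This contradicts (1).

Thus $H$ embeds in $\Hom_{\cA}(\cM,\oK(t)\otimes_{\oK[t]}M_{E'})$. By \eqref{Eq:FiniteHom}, it is torsion-free of finite rank. Let $L/K$ be a finite extension over which $E'=(\mathbb{G}_a^{d'},\phi')$ and a maximal independent subset of $H$ are defined. For each $\beta\in H$, some $\beta\phi'_a$ with $a\neq0$ is defined over $L$. Then so is $\beta$, because $\phi'_a$ is invertible over $L\llbracket\tau\rrbracket$.

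For a finite set $\Sigma\subset E'(L)$, the kernel of the evaluation map $H\to(E(L)/E(L)_{\mathrm{tors}})^\Sigma$ is saturated in $H$. Choose $\Sigma$ so that this kernel has the least possible rank. Its elements then map the Zariski dense set $E'(L)$ into the finite set $E(L)_{\mathrm{tors}}$, so they are zero. Hence $H$ is a submodule of finite rank of a free module, and is finitely generated. This proves (2).

Conversely, assume (2). This condition is unchanged by a finite extension of $K$. By Theorem~\ref{Thm:Structure} and (F1), it is therefore enough to show that $V=0$ and that $F$ is tame.

Suppose that $V\neq0$. By Lemma~\ref{Lem:Flat} there is a non-zero $f\in P_1^d$ with $\Phi f=tf$. Let $a_1,\dots,a_h$ be a basis of $A$ over $\Fq[t]$, and let $M'\neq0$ be the image of
\[
 M_{\oK}\to\big(\oK(t)/\oK[t]\big)^h,\qquad m\mapsto\big((a_j\cdot m)(f)\big)_j.
\]
The kernel is stable under $A$, so $A$ acts on $M'$. The poles of the elements of $M'$ are transcendental over $\Fq$. The twists of a non-zero element thus have infinitely many distinct poles, and $M'$ is torsion-free over $\oK[\tau]$. Moreover, every non-zero $a\in\Fq[t]$ acts bijectively on $M'$. So the module \eqref{Eq:Hom} is a non-zero $\Fq(t)$-vector space, contrary to (2). Hence $V=0$.

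Suppose now that $F$ is not tame. By the proof of Theorem~\ref{Thm:Structure}, there are a finitely generated $\Gamma\subset F$ and a prime $\fp$ such that the $\fp$-primary part of $\Gamma'/\Gamma$ is infinite. Choose $0\neq t\in\fp$ and an $\Fq[t]$-basis $x_1,\dots,x_s$ of $\Gamma$. For every $n\geq1$, the module $\Gamma'/\Gamma$ has an element of exact order $t^n$. So \eqref{Eq:Congruence} has a solution $(G,b)$ modulo $t^n$ with $b\not\equiv0\pmod t$. There are only finitely many such solutions modulo $t^n$, since $\Ker\Phi$ is finite. Passing to the inverse limit, we obtain
\begin{equation}\label{Eq:Limit}
 (\Phi-t)G=\sum_ib_ix_i,\qquad G\in\mathcal{G},\quad0\neq b\in\fo^s.
\end{equation}

Put $N:=\widehat{M}/Z$. By Proposition~\ref{Prop:Cartier}, we have $N=tN$. We claim that $N$ is not a torsion $K[t]$-module. Otherwise the entries of $G$ lie in $K(t)\otimes_{K[t]}R=K(t)\otimes_{\Fq(t)}\ff$. Apply to \eqref{Eq:Limit} an $\Fq(t)$-linear form on $\ff$ which does not kill all the $b_i$, and clear denominators. This gives a non-trivial relation among the $x_i$ modulo $E^\flat=T$, which is impossible.

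It follows that $\oK(t)\otimes_{K[t]}N$ is a non-zero quotient of $\cM\otimes\ff$, where unmarked tensor products are over $\Fq(t)$. Let $Q$ be a simple quotient of it as an $\cA\otimes\ff$-module. The image of $\cM$ in $Q$ is non-zero, and contains a simple $\cA$-module $\cS$. Then $Q$ is a quotient of $\cS\otimes\ff$.

We check that $\cS\otimes\ff$ is semisimple (cf.\ \cite[\S3]{Sta10}). By \eqref{Eq:FiniteHom}, the division algebra $\End_{\cA}(\cS)$ has finite dimension over $\Fq(t)$. Since $\ff/\Fq(t)$ is separable, the algebra $\End_{\cA}(\cS)\otimes\ff$ is semisimple. Any submodule $Q'$ of $\cS\otimes\ff$ is a sum of copies of $\cS$ as an $\cA$-module. So $Q'=I\cdot(\cS\otimes\ff)$ for the right ideal $I=\Hom_{\cA}(\cS,Q')$ of this algebra. As $I$ is generated by an idempotent, $Q'$ is a direct summand.

Therefore $Q$ embeds in $\cS\otimes\ff$. We obtain a non-zero map
\[
 \psi\in\Hom_{\cA\otimes\ff}(\cM\otimes\ff,\cS\otimes\ff)=\Hom_{\cA}(\cM,\cS)\otimes\ff.
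\]
The module $\psi(M_{\oK}\otimes_{\Fq[t]}\fo)$ is a quotient of $\oK\otimes_KN$, so it is $t$-divisible.

Let $M'\subset\cS$ be the sum of the images of $M_{\oK}$ under an $\Fq(t)$-basis of $\Hom_{\cA}(\cM,\cS)$, and put $\widehat{M}':=M'\otimes_{\Fq[t]}\fo\subset\cS\otimes\ff$. By \eqref{Eq:Hom} and (2), the module $H:=\Hom(M_{\oK},M')$ is finitely generated. So it has an $\Fq[t]$-basis $\eta_1,\dots,\eta_n$ which is also a basis of $\Hom_{\cA}(\cM,\cS)$. After multiplying $\psi$ by a power of $t$, we may write $\psi=\sum_i\beta_i\eta_i$ with $\beta_i\in\fo$. By divisibility, $\psi(M_{\oK})\subset t^j\widehat{M}'$ for every $j$.

Choose $\beta_i'\in\Fq[t]$ with $\beta_i'\equiv\beta_i\pmod{t^j}$. Then $\sum_i\beta_i'\eta_i$ maps $M_{\oK}$ into $M'\cap t^j\widehat{M}'=t^jM'$, so it lies in $t^jH$. Hence $t^j$ divides every $\beta_i$. Since $j$ is arbitrary, $\psi=0$. This contradiction shows that $F$ is tame.
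\end{proof}

\section{Torsion points over local fields}
In this section $K=\kappa(\!(\pi)\!)$ is a local $A$-field, with finite residue field $\kappa$, valuation $v$ and valuation ring $O$. Thus $\theta\in O$ is transcendental over $\Fq$.

\subsection{Finiteness away from the irregular primes}
Here the linear system over $\Fq[t]$ has infinitely many unknowns. We show that finitely many of them control the others.

\begin{proof}[Proof of Theorem~\ref{Thm:LocalTorsion}]
Fix any $t$ and any denominator $\delta$ for $(E,t)$. By Corollary~\ref{Cor:Rank}, it suffices to find a non-zero $c\in\Fq[t]$ which kills every $y\in E(K)$ that is killed by a non-zero polynomial $a\in\Fq[t]$ coprime to $\delta$.

For a non-zero $f\in K[t]$, the finite values of $v(f(\zeta))$ with $\zeta\in\overline{\mathbb{F}}_q$ are bounded above. Indeed, for each root $\xi$ of $f$ there is at most one $\zeta$ with $v(\zeta-\xi)>0$. So Proposition~\ref{Prop:Local} applies to the system of Lemma~\ref{Lem:System} with $s=0$. It provides $\Delta$ and the constant $C:=(J+1)\mu$. Define $\Psi$ by \eqref{Eq:Psi}, and write
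\[
 \Psi(Y)=\sum_{j=0}^e\Psi_jY^{(j)},\qquad\Psi_j\in\Mat_d(K[t]),\qquad\Psi_0=\frac{\Delta^*}{\Delta}(\partial\Phi-t).
\]
For $y$ and $a$ as above, we have $ay=(t-\Phi)G$ with $G\in K[t]^d$. The remainder $Y$ of $\Delta G$ modulo $a$ satisfies
\begin{equation}\label{Eq:LocalSystem}
 v(Y)\geq-C,\qquad\Psi(Y)\equiv0\pmod a.
\end{equation}
If $a$ divides $cY$, then it divides $cG$, and $\phi_c(y)=0$ by \eqref{Eq:Cokernel}. So we need a polynomial $c$, independent of $a$, which kills modulo $a$ all solutions of \eqref{Eq:LocalSystem}.

We first show that small solutions vanish. Let $a_0$ be an irreducible factor of $a$. The polynomial $\det\Psi_0=(\Delta^*/\Delta)^d(\theta-t)^d$ is coprime to $a_0$. By Lagrange interpolation, $\Psi_0$ has an inverse modulo $a_0$ whose valuation is bounded below independently of $a_0$. Hence there is a constant $C'\geq0$, independent of $a$, such that every solution with $v(Y)\geq0$ satisfies
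\[
 v_{a_0}(Y)\geq q\,v_{a_0}(Y)-C'.
\]
If $v(Y)>C'$, this forces $Y\equiv0\pmod{a_0}$. Then $Y/a_0$ has the same valuation as $Y$, and is a solution modulo $a/a_0$. By induction,
\begin{equation}\label{Eq:Small}
 v(Y)>C'\ \text{ and }\ \Psi(Y)\equiv0\pmod a\quad\Longrightarrow\quad Y\equiv0\pmod a.
\end{equation}

Next, choose an $\Fq$-basis of $\kappa^d$. Its products with the powers of $\pi$ form a topological basis of $K^d$. Let $w_1,w_2,\dots$ be the members of valuation at least $-C$, and write $Y=\sum_iz_iw_i$ with $z_i\in\Fq[t]$. The coordinates of $\Psi(Y)$ are linear forms $l_\nu(z)$ over $\Fq[t]$. Each involves only finitely many of the $z_i$, because $v(\Psi(w_i))\to\infty$.

We claim that the system $l_\nu(z)=0$ has no non-zero solution with $z_i\in\Fq(t)$. Consider the field $\kappa(\!(1/t)\!)(\!(\pi)\!)$, which contains $K(t)$. Its elements are the series $\sum_{n\in\mathbb{Z}}h_nt^n$ whose coefficients $h_n\in K$ are bounded and tend to $0$ as $n\to+\infty$, and twisting acts on it coefficientwise. A solution $z$ gives a vector $h=\Delta^{-1}\sum_iz_iw_i$ over this field with $\Phi h=th$. Thus $\Phi(h_n)=h_{n-1}$ for all $n$.

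Since $\theta\in O$ and $\partial\Phi-\theta$ is nilpotent, the formula $\|x\|:=\sup_{j\geq0}|(\partial\Phi)^jx|$ defines a norm on $K^d$. It satisfies $\|\Phi(x)\|\leq\|x\|$ for all small $x$. So $\|h_m\|\leq\|h_n\|$ whenever $n$ is large and $m\leq n$. Letting $n\to+\infty$, we get $h=0$, which proves the claim.

By duality, the forms $l_\nu$ span over $\Fq(t)$ the space of all linear forms in finitely many of the $z_i$. So there is a non-zero $c\in\Fq[t]$ such that $cz_i\in\sum_\nu\Fq[t]\,l_\nu$ for each of the finitely many $i$ with $v(w_i)\leq C'$. For a solution of \eqref{Eq:LocalSystem}, these $cz_i$ are divisible by $a$. Hence $cY$ is congruent modulo $a$ to a vector of valuation greater than $C'$. By \eqref{Eq:Small}, $cY\equiv0\pmod a$.
\end{proof}

\subsection{A $t$-module with infinite local torsion}
We construct a difference operator of order two which has polynomial coefficients and factors over $K\llbracket t\rrbracket$. The factorization imitates Drinfeld's Tate uniformization \cite{Dri74}, with the Drinfeld module of rank one replaced by a module on which $t$ is invertible, as in Example~\ref{Ex:Family}(2).

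\begin{proof}[Proof of Theorem~\ref{Thm:Counterexample}]
Put $b:=\pi^{q-1}$. For a power series $f$, let $[f]_{\geq2}$ be the sum of its terms of degree at least two. The map
\[
 \alpha\longmapsto1-t^{-1}\left[\frac{b\,(t-\theta^q)^2}{\alpha^{(1)}}\right]_{\geq2}
\]
preserves $1+\pi tO\llbracket t\rrbracket$, and is a contraction for the $\pi$-adic metric. Let $\alpha$ be its fixed point, and put $\beta:=b/\alpha^{(1)}$. Then
\[
 t\alpha+\beta(t-\theta^q)^2=c_0+c_1t
\]
for some $c_0,c_1\in O$, and $c_0=b\theta^{2q}\neq0$. As operators on $K\llbracket t\rrbracket$, we therefore have
\begin{equation}\label{Eq:Factorization}
 (1-\beta\tau)\big((t-\theta)^2-t\alpha\tau\big)=(t-\theta)^2-(c_0+c_1t)\tau+bt\tau^2.
\end{equation}
Define $E$ by
\[
 \Phi=\begin{pmatrix}0&1\\-\theta^2+c_0\tau&\ 2\theta+c_1\tau-b\tau^2\end{pmatrix}\in\Mat_2(K[\tau]).
\]
The characteristic polynomial of $\partial\Phi$ has $\theta$ as a double root, so $E$ is a $t$-module.

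The product $h:=\pi^{-1}\prod_{j\geq1}(\alpha^{(j)})^{-1}$ converges $\pi$-adically in $\pi^{-1}O\llbracket t\rrbracket$, and $h=\beta h^{(1)}$. The equation
\[
 (t-\theta)^2g-t\alpha g^{(1)}=h
\]
has a solution $g=\sum_{n\geq0}g_nt^n\in K\llbracket t\rrbracket$. Indeed, its coefficient of $t^n$ expresses $\theta^2g_n$ as a polynomial over $K$ in $g_0,\dots,g_{n-1}$. We have $g_0=\pi^{-1}\theta^{-2}\neq0$.

The operator \eqref{Eq:Factorization} kills $g$. This says that $G:=(g,tg)^\tr$ satisfies $\Phi G=tG$. Its coefficients $G_n\in E(K)$ thus satisfy
\[
 G_0\neq0,\qquad\Phi(G_0)=0,\qquad\Phi(G_{n+1})=G_n\quad(n\geq0).
\]
So $G_{n-1}$ is a $K$-rational point of exact order $t^n$. Finally, $\Ker\Phi$ consists of the $q$ points $(x,0)^\tr$ with $c_0x^q=\theta^2x$. Hence $\Ker\Phi^n$ has $q^n$ points over $\oK$, and it is generated by $G_{n-1}$.
\end{proof}

\end{document}
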